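\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\del}{\partial}
\newcommand{\gp}[3]{\langle #1|#2\rangle_{#3}}
\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\HH}{\mathcal H^s_\infty}
\newcommand{\Lr}{\Lambda_{\mathrm r}}
\newcommand{\Lrs}{\Lambda_{\mathrm r,\sigma}}
\newcommand{\Lur}{\Lambda_{\mathrm{ur}}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\WA}{\mathrm{WA}}
\newcommand{\VWA}{\mathrm{VWA}}
\newcommand{\Liou}{\mathrm{Liouville}}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Short proofs for Diophantine approximation in limit sets]{Short proofs of the Diophantine approximation theorems for limit sets in Gromov hyperbolic metric spaces}
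\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Diophantine approximation, Gromov hyperbolic metric spaces, Schottky semigroups, Toeplitz sequences, Hausdorff content.}

\begin{abstract}
Fishman, Simmons, and Urba\'nski extended the theorems of Dirichlet, Jarn\'ik, Jarn\'ik--Besicovitch, Khinchin, and Bishop--Jones to strongly discrete groups of general type acting on arbitrary Gromov hyperbolic metric spaces. We give short proofs of all five results in the same generality. Badly approximable points come from a first moment estimate for a random Cantor set, with no use of games. The Jarn\'ik--Besicovitch lower bound comes from one nested sequence of sets which escapes a given cover, with no construction of a measure. The divergence case of Khinchin's theorem comes from bounding a partial sum by half of itself plus a constant.
\end{abstract}
\maketitle

\tableofcontents

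\section{Introduction}

The rational numbers, together with $\infty$, form one orbit of $\mathrm{SL}_2(\mathbb Z)$ in the boundary of the hyperbolic plane, and the denominator of a fraction records how far a group element must move the base point in order to produce it. Each classical theorem on rational approximation therefore suggests a question about boundary orbits of discrete groups. S. J. Patterson \cite{Patterson} studied these questions for Fuchsian groups, and many extensions to geometrically finite groups followed. L. Fishman, D. Simmons, and M. Urba\'nski \cite{FSU} then removed geometric finiteness, allowed any boundary orbit, and allowed spaces which are neither proper nor geodesic.

The main result of \cite{FSU} has five parts: analogues of the theorems of Dirichlet, Jarn\'ik (the Full Dimension Theorem), Jarn\'ik--Besicovitch, and Khinchin, and a generalization of the Bishop--Jones theorem. We prove all five, with the hypotheses and conclusions of \cite{FSU}. They are Theorems \ref{thmD}--\ref{thmK} below, two of them being merged in Theorem \ref{thmBA}. Most of the length of the original proofs lies in three constructions, which we replace as follows.
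\begin{itemize}
\item The Full Dimension Theorem was proved with partition structures, Schmidt's and McMullen's games, and a potential function. We color the generators of a Schottky semigroup and prescribe the color of each letter by a random Toeplitz sequence. Almost surely, every point of the resulting Cantor set is badly approximable.
\item The Jarn\'ik--Besicovitch lower bound was proved with a Frostman lemma for ``fuzzy metric spaces'' and a measure on a tree with two kinds of vertices, estimated at every scale. We start from a small cover and construct a single well approximable point which it misses.
\item The divergence case of Khinchin's theorem was proved by recursively sorting the orbit into three types. We split a finite partial sum $\Sigma$ once, and obtain $\Sigma\le\frac12\Sigma+C$.
\end{itemize}
The only results we quote are two basic facts about the Gromov boundary (\S\ref{secformula}) and the $5r$-covering lemma (\S\ref{secgeq}). Borrowed ideas are credited after each theorem. We do not revisit the special cases and applications worked out in \cite{FSU}, nor the absolute winning property, an intermediate result there which our argument bypasses.

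\smallskip
{\bf Convention 1.} We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants may depend on the data of \S\ref{standing} and on objects which stay fixed throughout an argument, but never on the group elements, points, or radii which vary in it. The value of $C$ may change between occurrences.

{\bf Convention 2.} $B(x,R)$ is the closed ball in $\del X$, and $\HD$ is Hausdorff dimension. Both refer to the visual metric.

\subsection{Preliminaries}

\subsubsection{Hyperbolic spaces}
The Gromov product in a metric space $(X,d)$ is $\gp xyz=\frac12[d(x,z)+d(y,z)-d(x,y)]$. The space is \emph{hyperbolic} if $\min(\gp xyw,\gp yzw)-\gp xzw$ is bounded above. We denote the Gromov boundary by $\del X$ and put $\overline X=X\cup\del X$. A Gromov product involving boundary points is the infimum of the lower limits along sequences representing them.

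\subsubsection{Standing assumptions}\label{standing}
Throughout the paper:
\begin{itemize}
\item[(I)] $(X,d)$ is a hyperbolic metric space with base point $o$.
\item[(II)] $b>1$, and $D$ is a metric on $\del X$ with $D(x,y)\asymp b^{-\gp xyo}$.
\item[(III)] $G$ is a \emph{strongly discrete} group of isometries of $X$: for each $N$, only finitely many $g\in G$ have $d(o,go)\le N$.
\item[(IV)] $G$ is of \emph{general type}: it contains two loxodromic elements with no common fixed point.
\end{itemize}
Here $u$ is \emph{loxodromic} if it fixes two points $u_+,u_-\in\del X$ and, as $n\to\infty$, $u^{\pm n}\to u_\pm$ uniformly on the complement in $\del X$ of any neighborhood of $u_\mp$. For $g\in G$ and $x\in\overline X$ we write
\[
|g|=d(o,go),\qquad r_g=b^{-|g|},\qquad g'(x)=b^{\gp{g^{-1}o}{x}{o}-\gp{o}{x}{g^{-1}o}}.
\]

\subsubsection{Limit sets}
The \emph{Poincar\'e exponent} is $\delta=\inf\{s\ge0:\sum_{g\in G}r_g^s<\infty\}$, possibly infinite. The \emph{limit set} $\Lambda$ consists of the points $\eta\in\del X$ for which $g_no\to\eta$ along some sequence in $G$. If the sequence can be chosen with $\gp{o}{\eta}{g_no}\le\sigma$ for all $n$, we write $\eta\in\Lrs$. The \emph{radial limit set} is $\Lr=\bigcup_\sigma\Lrs$. Requiring in addition that $d(g_no,g_{n+1}o)$ be bounded defines the \emph{uniformly radial limit set} $\Lur$.

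\subsection{Dirichlet's theorem}

\begin{theorem}\label{thmD}
Let $\xi\in\del X$ and $\sigma>0$. There is $C>0$ such that for every $\eta\in\Lrs$ there are distinct elements $g_1,g_2,\ldots\in G$ with
\[
D(g_n\xi,\eta)\le Cr_{g_n},\qquad g_n\xi\to\eta,\qquad g_no\to\eta.
\]
\end{theorem}

\noindent{\bf History of Theorem \ref{thmD}.}
Earlier cases are due to Patterson \cite{Patterson}, Stratmann and Velani \cite{SV}, and Hersonsky and Paulin \cite{HP1}. The general proof in \cite[\S3]{FSU} is already short. We keep its idea, in the form of Lemma \ref{lemcells}(b), and use that lemma for the other three theorems as well.

\subsection{The Bishop--Jones and Full Dimension theorems}
A point $\eta\in\Lr$ is \emph{badly approximable} with respect to $\xi\in\del X$, written $\eta\in\BA_\xi$, if $\inf_{g\in G}D(g\xi,\eta)/r_g>0$. A set is \emph{Ahlfors $s$-regular} if it is the support of a finite measure which gives mass $\asymp R^s$ to each ball of radius $R<1$ centered on the set. Such a set has dimension $s$.

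\begin{restatable}{theorem}{FullDimensionTheorem}\label{thmBA}
Let $(\xi_j)$ be a finite or countable family in $\del X$. For every $0<s<\delta$, the set $\Lur\cap\bigcap_j\BA_{\xi_j}$ contains a compact Ahlfors $s$-regular set. Moreover,
\[
\HD\Big(\Lur\cap\bigcap_j\BA_{\xi_j}\Big)=\HD(\Lur)=\HD(\Lr)=\delta>0.
\]
\end{restatable}

\noindent{\bf History of Theorem \ref{thmBA}.}
The dimensions of $\Lr$ and $\Lur$ were found for Kleinian groups by Bishop and Jones \cite{BJ}; see also Paulin \cite{Paulin}. The general case is in \cite[\S5]{FSU} and \cite{DSU}. The statement on badly approximable points is proved in \cite[\S\S4--6]{FSU}. Appendices C and D of that paper give a shorter winning strategy and extract regular subsets from winning sets. Two ingredients of our proof have precedents.
\begin{itemize}
\item Schottky semigroups of nearly full exponent were constructed, in various settings, by Mercat \cite{Mercat}, Paulin, Pollicott, and Schapira \cite[\S4.4]{PPS}, Yang \cite{Yang}, and Skenderi \cite{Skenderi}. Mercat used them to compute $\HD(\Lr)$. Proposition \ref{propalphabet} is a version which needs neither compactness nor geodesics. Its device of correcting each element by one of finitely many others is familiar from Abels, Margulis, and Soifer \cite{AMS}.
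\item Toeplitz sequences were introduced by Jacobs and Keane \cite{JK}. Random letters repeated along arithmetic progressions appear in the work of Rumyantsev and Ushakov \cite{RU} on forbidden words.
\end{itemize}
We do not know of an earlier use of such random sequences to find badly approximable limit points.

\subsection{The Jarn\'ik--Besicovitch theorem}
For $\xi\in\del X$ and $c>0$ put
\[
W_{c,\xi}=\Big\{\eta\in\Lr:\limsup_{|g|\to\infty}\frac{\log D(g\xi,\eta)}{\log r_g}\ge1+c\Big\},
\]
and let $\VWA_\xi=\bigcup_{c>0}W_{c,\xi}$ and $\Liou_\xi=\bigcap_{c>0}W_{c,\xi}$. The \emph{Hausdorff content} $\HH(E)$ is the infimum of $\sum_i(\diam U_i)^s$ over countable covers $(U_i)$ of $E$. The size of the radial limit set near $\xi$ is measured by
\[
P_\xi(s)=\lim_{\sigma\to\infty}\liminf_{R\to0}\frac{\log\HH(B(\xi,R)\cap\Lrs)}{\log R}\in[0,\infty].
\]

\begin{restatable}{theorem}{JarnikTheorem}\label{thmJB}
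Suppose that $\delta<\infty$, and let $\xi\in\del X$. For every $c>0$,
\begin{align*}
\HD(W_{c,\xi})&=\sup\{s\in(0,\delta):s+cP_\xi(s)\le\delta\}\\
&=\inf\{s\in(0,\delta):s+cP_\xi(s)\ge\delta\}\le\frac{\delta}{1+c}.
\end{align*}
Consequently $\HD(\Liou_\xi)=0$ and
\[
\HD(\VWA_\xi)=\sup\{s\in(0,\delta):P_\xi(s)<\infty\}=\inf\{s\in(0,\delta):P_\xi(s)=\infty\},
\]
where $\sup\emptyset=0$ and $\inf\emptyset=\delta$.
\end{restatable}

\noindent{\bf History of Theorem \ref{thmJB}.}
Hill and Velani \cite{HV} treated parabolic points of geometrically finite Kleinian groups. The function $P_\xi$ and the general formula come from \cite[\S7]{FSU}, and our upper bound is the covering argument given there. Our lower bound belongs to the approach to limsup sets through Hausdorff content, developed by Falconer \cite{Falconer}, Hussain and Simmons \cite{HS}, Eriksson-Bique \cite{EB}, and He \cite{He}. The closest of these is \cite{EB}, which relies on elementary covering arguments in complete metric spaces. We use none of their theorems.

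\subsection{Khinchin's theorem}
A Borel measure $\mu$ on $\del X$ is \emph{$\delta$-quasiconformal} (where $\delta<\infty$) if $\mu(gE)\asymp\int_E(g')^\delta\,d\mu$ for all $g\in G$ and Borel sets $E$. It is \emph{ergodic} if every $G$-invariant Borel set is null or conull. A point $\xi\in\del X$ with stabilizer $G_\xi$ is \emph{bounded parabolic} if $G_\xi o$ is unbounded, $h'(\xi)\asymp1$ for $h\in G_\xi$, and $Go\subset G_\xi S$ for some set $S$ with $\sup_{x\in S}\gp{x}{\xi}{o}<\infty$. For $\Phi:(0,\infty)\to(0,\infty)$ put
\[
\WA_{\Phi,\xi}=\Lambda\cap\bigcap_{K>0}\bigcup_{g\in G}B\big(g\xi,\Phi(K/r_g)\big).
\]

\begin{restatable}{theorem}{KhinchinTheorem}\label{thmK}
Let $\xi\in\del X$, and let $\mu$ be an ergodic $\delta$-quasiconformal probability measure on $\Lambda$ with $\mu(\{\xi\})=0$. Suppose that $t\mapsto t\Phi(t)$ is nonincreasing. Put $\Delta(R)=\mu(B(\xi,R))$ and
\[
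\Sigma_1(K)=\sum_{g\in G}r_g^\delta\,\Delta\Big(\frac{\Phi(K/r_g)}{r_g}\Big),\qquad
\Sigma_2(K)=\sum_{g\in G}g'(\xi)^\delta\,\Delta\Big(\frac{\Phi(K/r_g)}{g'(\xi)}\Big).
\]
\begin{itemize}
\item[(i)] If $\Sigma_1(K)=\infty$ for all $K>0$, then $\mu(\WA_{\Phi,\xi})=1$.
\item[(iiA)] If $\Sigma_2(K)<\infty$ for some $K>0$, then $\mu(\WA_{\Phi,\xi})=0$.
\item[(iiB)] If $\xi$ is bounded parabolic and $\Sigma_1(K)<\infty$ for some $K>0$, then $\mu(\WA_{\Phi,\xi})=0$.
\end{itemize}
\end{restatable}

\noindent{\bf History of Theorem \ref{thmK}.}
Geometrically finite cases are due to Patterson \cite{Patterson}, Sullivan \cite{Sullivan}, Stratmann and Velani \cite{SV}, and Hersonsky and Paulin \cite{HP2}, among others. The general statement is from \cite[\S8]{FSU}, whose convergence argument we follow. In the divergence case we also keep their key question, namely whether a shadow lies inside the union of the approximating balls; they in turn acknowledge \cite[Section VII]{Ahlfors}. Our simplification is that the question has to be asked only once, so that the recursion disappears.

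\section{Geometry of the boundary}

\subsection{The distortion formula}\label{secformula}
We quote two standard facts \cite[Lemma 5.11 and Proposition 5.31]{Vaisala}. First, if $x,y\in\overline X$ are represented by sequences $(x_n),(y_n)$ in $X$ (constant ones for points of $X$), then the upper and lower limits of $\gp{x_n}{y_n}{z}$ equal $\gp xyz$ up to an additive error bounded in terms of $X$ alone. Second, $(\del X,D)$ is complete.

Extend $D$ to $\overline X$ by setting $D(x,y)=b^{-\gp xyo}$ when $x$ or $y$ lies in $X$. The extension is not a metric, since $D(go,go)=r_g$. The definitions give, for $g,h\in G$ and $x\in\overline X$,
\begin{equation}\label{exact}
r_g\le D(go,x)\le D(o,x)=1,\qquad r_{g^{-1}h}=\frac{r_gr_h}{D(go,ho)^2}.
\end{equation}
By hyperbolicity and the first fact, there is $\kappa\ge1$ such that on $\overline X$
\begin{equation}\label{ultra}
D(x,z)\le\kappa\max\big(D(x,y),D(y,z)\big).
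\end{equation}
In particular,
\begin{equation}\label{isosceles}
D(x,y)\le D(x,z)/(2\kappa)\quad\Longrightarrow\quad D(y,z)\asymp D(x,z).
\end{equation}
For $x,y,z\in X$ one has $g'(x)=b^{d(o,x)-d(o,gx)}$ and
\begin{equation}\label{basechange}
\gp xyz=\gp xyo+d(o,z)-\gp xzo-\gp yzo.
\end{equation}
Taking $z=g^{-1}o$ and passing to limits, we get for all $x,y\in\overline X$
\begin{gather}
D(gx,gy)\asymp\frac{r_g\,D(x,y)}{D(x,g^{-1}o)\,D(y,g^{-1}o)},\label{distortion}\\
g'(x)\asymp\frac{r_g}{D(x,g^{-1}o)^2}\ge r_g,\qquad (gh)'(x)\asymp g'(hx)\,h'(x).\label{derivative}
\end{gather}
By \eqref{exact} and \eqref{distortion}, each $g\in G$ is bi-Lipschitz for $D$ on $\overline X$.

\begin{lemma}[Small balls]\label{lemsmall}
Let $\xi\in\del X$, $g\in G$, $R\le r_g/(2\kappa)$, and $E=g^{-1}B(g\xi,R)$. For $x,y\in E$ we have $g'(x)\asymp g'(\xi)$ and $D(gx,gy)\asymp g'(\xi)D(x,y)$. In particular $E\subset B(\xi,CR/g'(\xi))$.
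\end{lemma}
\begin{proof}
For $x\in E$, \eqref{exact} and \eqref{isosceles} give $D(gx,go)\asymp D(g\xi,go)$. By \eqref{distortion} with $y=o$, this means that $D(x,g^{-1}o)\asymp D(\xi,g^{-1}o)$. Now apply \eqref{distortion} and \eqref{derivative}.
\end{proof}

\subsection{Shadows}
For $A\ge1$, define the \emph{shadow}
\[
S_A(g)=\{\eta\in\del X:D(go,\eta)\le Ar_g\}.
\]
Its diameter is at most $\kappa Ar_g$. Let $L_A$ be the set of points which lie in $S_A(g)$ for infinitely many $g$. Taking $x=o$ and $z=go$ in \eqref{basechange} and passing to the limit gives $b^{\gp{o}{\eta}{go}}\asymp D(go,\eta)/r_g$. Hence each $\Lrs$ is contained in some $L_A$ and, by strong discreteness, each $L_A$ is contained in some $\Lrs$. We may therefore use the sets $L_A$ in the definitions of $\Lr$ and $P_\xi$.

\begin{lemma}[Shadows]\label{lemshadows}
Let $A\ge1$.
\begin{itemize}
\item[(a)] If $S_A(g)$ meets $S_A(h)$ and $|g|\le|h|$, then $r_h\le(\kappa A)^2r_g\,r_{g^{-1}h}$.
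\item[(b)] The number of $g\in G$ with $\eta\in S_A(g)$ and $n\le|g|<n+1$ is bounded independently of $\eta$ and $n$.
\item[(c)] There is a constant $C$ such that $gL_A\subset L_{CA}$ for all $g\in G$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{ultra}, $D(go,ho)\le\kappa Ar_g$. Substitute this in \eqref{exact}.

(b) For any two such elements $g,h$, part (a) bounds $|g^{-1}h|$. Use strong discreteness.

(c) Suppose that $\eta\in S_A(h)$ and $Ar_h\le r_g/(2\kappa)$. Then $D(ho,g^{-1}o)\asymp D(\eta,g^{-1}o)$ by \eqref{isosceles}. So \eqref{distortion} and \eqref{exact} give
\[
D(gho,g\eta)\lesssim\frac{Ar_gr_h}{D(ho,g^{-1}o)^2}=Ar_{gh}.
\]
If $\eta\in L_A$, there are infinitely many such $h$.
\end{proof}

\subsection{Cells and the proof of Theorem \ref{thmD}}\label{seccells}
We note two consequences of assumption (IV). A loxodromic element $u$ fixes no boundary point other than $u_\pm$, so $G$ fixes no point of $\del X$. Also $\delta>0$. Indeed, if $u,v$ are as in (IV) and $N_u,N_v$ are small disjoint balls about $u_+,v_+$, then high powers of $u$ and $v$ map $N_u\cup N_v$ into $N_u$ and $N_v$ respectively. The $2^n$ positive words of length $n$ in these two powers are thus distinct elements $g$ with $|g|\lesssim n$.

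\begin{lemma}[Cells]\label{lemcells}
Fix $p\in\del X$. There is $\rho>0$ for which the sets
\[
Z=B(p,\rho),\qquad V=\{x\in\overline X:D(x,p)\le\kappa\rho\},\qquad T=\{g\in G:o\notin gV\}
\]
have the following properties.
\begin{itemize}
\item[(a)] We have $\id\in T$, and for $g\in T$ and $x,y\in Z$,
\[
D(gx,gy)\asymp r_gD(x,y),\qquad g'(x)\asymp r_g,\qquad D(gx,go)\asymp r_g.
\]
\item[(b)] There is an at most two-to-one map $g\mapsto\hat g$ from $G$ to $T$ such that $r_{\hat g}\asymp r_g$ and $D(\hat gx,go)\lesssim r_g$ for all $x\in V\cup\{o\}$.
\end{itemize}
\end{lemma}
We call the sets $gZ$ with $g\in T$ \emph{cells}. They are closed, and $gZ\subset S_C(g)$ by (a).
\begin{proof}
Choose $f\in G$ with $fp\ne p$, and let $V^+=\{x\in\overline X:D(x,p)\le\kappa^2\rho\}$. Since $f$ is Lipschitz, \eqref{ultra} shows that $V^+\cap fV^+=\emptyset$ when $\rho$ is small. We also require $\kappa^2\rho<1$, so that $o\notin V$ and $\id\in T$.

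If $g\in T$ and $x\in Z$, then $D(x,g^{-1}o)>\rho$ by \eqref{ultra}. Thus (a) follows from \eqref{distortion} and \eqref{derivative}.

For any $g\in G$, the point $g^{-1}o$ lies outside $V^+$ or outside $fV^+$. So we can choose $\hat g\in\{g,gf\}$ with $\hat g^{-1}o\notin V^+$. Then $\hat g\in T$ and $r_{\hat g}\asymp r_g$. For $x\in V\cup\{o\}$ we have $D(x,\hat g^{-1}o)>\kappa\rho$, and hence $D(\hat gx,\hat go)\lesssim r_g$ by \eqref{distortion}. Since $D(\hat go,go)\asymp r_g$ by \eqref{exact}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take $p=\xi$ in Lemma \ref{lemcells}, and choose $A$ with $\Lrs\subset L_A$. For each of the infinitely many $g$ with $\eta\in S_A(g)$, part (b) and \eqref{ultra} show that $D(\hat g\xi,\eta)$ and $D(\hat go,\eta)$ are both $\lesssim Ar_{\hat g}$. This gives infinitely many distinct elements $\hat g$, and $r_{\hat g}\to0$ along them.
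\end{proof}

\section{Schottky alphabets}\label{secalphabet}

In Sections \ref{secalphabet}--\ref{secJB} we fix a loxodromic element $u\in G$ and apply Lemma \ref{lemcells} with $p=u_+$.

\begin{lemma}\label{lemreturn}
There are $e_1,e_2\in G$ such that each point of $\del X$ is mapped into $B(p,\rho/2)$ by at least one of them.
\end{lemma}
\begin{proof}
Choose $v\in G$ with $vu_-\ne u_-$, and a neighborhood $N$ of $u_-$ disjoint from $vN$. For large $n$, $u^n$ maps $\del X\setminus N$ into $B(p,\rho/2)$. Take $e_1=u^n$ and $e_2=u^nv$.
\end{proof}

\begin{proposition}\label{propalphabet}
Let $0<t<\delta$. There are $\theta,\eps\in(0,1)$, an integer $m\ge\theta^{-t}$, and a set $F\subset G$ with $8m$ elements, such that for every $g\in T$:
\begin{itemize}
\item[(a)] for $a\in F$ we have $ga\in T$, $gaZ\subset gZ$, and $\theta r_g\le r_{ga}\le r_g/2$;
\item[(b)] for distinct $a_1,a_2\in F$ we have $D(ga_1Z,ga_2Z)>\eps r_g$.
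\end{itemize}
\end{proposition}
\begin{proof}
Let $\Gamma=\{a\in G:aV\subset V\text{ and }aZ\subset Z\}$. If $g\in T$ and $a\in\Gamma$, then $gaV\subset gV$, so $ga\in T$. In particular $\Gamma\subset T$. By Lemma \ref{lemcells}(a) and \eqref{derivative},
\begin{equation}\label{multiplicative}
r_{ga}\asymp(ga)'(p)\asymp g'(ap)\,a'(p)\asymp r_gr_a\qquad(g\in T,\ a\in\Gamma).
\end{equation}

We claim that $\Gamma$ has the same exponent as $G$. Given $g\in G$, choose $e\in\{e_1,e_2\}$ with $D(e\hat gp,p)\le\rho/2$. By Lemma \ref{lemcells}(b), $D(e\hat gx,e\hat gp)\le Cr_g$ for all $x\in V$. For all but finitely many $g$ we have $Cr_g\le\rho/2$. Then $e\hat gV\subset V$ by \eqref{ultra}, and $e\hat gZ\subset Z$ by the triangle inequality, so $e\hat g\in\Gamma$. The map $g\mapsto e\hat g$ is at most four-to-one and $r_{e\hat g}\asymp r_g$. Therefore $\sum_{a\in\Gamma}r_a^{t'}=\infty$ for $t<t'<\delta$. With $\Gamma_n=\{a\in\Gamma:n\le|a|<n+1\}$, it follows that
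\begin{equation}\label{growth}
\limsup_{n\to\infty}b^{-tn}\#\Gamma_n=\infty.
\end{equation}

Let $F_n$ be a maximal subset of $\Gamma_n$ whose cells are at mutual distance at least $b^{-n}$. For each $h\in\Gamma_n$ there is $a\in F_n$ with $D(aZ,hZ)<b^{-n}$, and then $ap\in S_C(h)$. By Lemma \ref{lemshadows}(b), each $a$ arises from boundedly many $h$. So $\#F_n\gtrsim\#\Gamma_n$, uniformly in $n$.

By \eqref{multiplicative} there is $C_1$, independent of $n$, such that $C_1^{-1}b^{-n}\le r_{ga}/r_g\le C_1b^{-n}$ for $g\in T$ and $a\in\Gamma_n$. Put $\theta=C_1^{-1}b^{-n}$ and $m=\lceil\theta^{-t}\rceil$. By \eqref{growth} we can fix $n$ with $C_1b^{-n}\le1/2$ and $\#F_n\ge8m$. Any $8m$ elements of $F_n$ then satisfy (a). They satisfy (b) for small $\eps$ by Lemma \ref{lemcells}(a).
\end{proof}

\section{Proof of Theorem \ref{thmBA} (Regular sets of badly approximable points)}

\FullDimensionTheorem*

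We saw in \S\ref{seccells} that $\delta>0$. If $s>\delta$, then $\sum_g(\diam S_A(g))^s<\infty$, so $\HH(L_A)=0$ for every $A$. Thus $\HD(\Lr)\le\delta$, and it remains to construct the regular sets.

Fix $0<s<\delta$ and apply Proposition \ref{propalphabet} with $t=s$. A finite word $w$ over $F$ also denotes the product of its letters, which lies in $T$. For $\alpha\in F^\N$, the cells $wZ$ of the prefixes $w$ of $\alpha$ shrink to a point $\pi(\alpha)$, by completeness. This point lies in every $S_C(w)$, and consecutive points $wo$ are at bounded distance, so $\pi(\alpha)\in\Lur$. Clearly $\pi(w\alpha)=w\pi(\alpha)$. If $w$ is the longest common prefix of two distinct sequences $\alpha,\beta$, then
\begin{equation}\label{coding}
\eps r_w<D(\pi(\alpha),\pi(\beta))\le Cr_w.
\end{equation}

Divide $F$ into eight \emph{color classes} $F^{(1)},\ldots,F^{(8)}$ of size $m$. For a sequence of colors $\gamma=\gamma_1\gamma_2\cdots$, put
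\[
J(\gamma)=\pi\Big(\prod_{n\ge1}F^{(\gamma_n)}\Big),\qquad J^*(\gamma)=\bigcup_{i\ge0}J(\gamma_{i+1}\gamma_{i+2}\cdots).
\]

\subsection{Regular subsets}

\begin{lemma}\label{lemregular}
For every $\gamma$, the set $J(\gamma)$ contains a compact Ahlfors $s$-regular set.
\end{lemma}
\begin{proof}
Give the empty word mass $1$. Suppose that a word $w$ of length $n-1$ has mass $\mu(w)>0$. If $\mu(w)>r_w^s$, share the mass equally among the $m$ words $wa$ with $a\in F^{(\gamma_n)}$. Otherwise pass all of it to one of these words. Since $1\le(r_w/r_{wa})^s\le m$, the ratio $\mu(w)/r_w^s$ is multiplied by a factor in $[1/m,1]$ in the first case, and in $[1,m]$ in the second. So it never leaves $[1/m,m]$. We obtain a probability measure on $\prod_nF^{(\gamma_n)}$ for which the cylinder of each word $w$ has mass $0$ or $\asymp r_w^s$.

Let $\alpha$ be in its support and let $R<1$. By \eqref{coding}, the set $\pi^{-1}B(\pi(\alpha),R)$ contains the cylinder of the shortest prefix $w$ of $\alpha$ with $Cr_w\le R$. It is contained in the cylinder of the shortest prefix with $\eps r_w\le R$. Both prefixes have $r_w\asymp R$. Hence the image measure under $\pi$ is $s$-regular.
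\end{proof}

\subsection{A random coloring}
Let $\chi_0,\chi_1,\ldots$ be independent, uniformly distributed colors. From now on we take
\[
\gamma_n=\chi_{\ord_2(n)},\qquad\text{so that}\qquad\gamma=\chi_0\chi_1\chi_0\chi_2\chi_0\chi_1\chi_0\chi_3\cdots,
\]
where $\ord_2(n)$ is the exponent of $2$ in $n$. A given long word is unlikely to occur anywhere in this sequence, and this has the following consequence.

\begin{lemma}\label{lemrandom}
For all $y\in\del X$ and all small $R>0$, the probability that $J^*(\gamma)$ meets $B(y,R)$ is $\lesssim(\log(1/R))^{-2}$.
\end{lemma}
\begin{proof}
Let $\ell=2^j$ be the largest power of two with $\eps\theta^\ell\ge2R$, so that $\ell\asymp\log(1/R)$. By \eqref{coding}, all sequences in $\pi^{-1}B(y,R)$ begin with the same $\ell$ letters. These letters do not depend on $\gamma$. If $J^*(\gamma)$ meets the ball, their colors are $\gamma_{i+1},\ldots,\gamma_{i+\ell}$ for some $i$.

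On the integers $i+1,\ldots,i+2^j$, the function $\ord_2$ takes each of the values $0,\ldots,j-1$, in positions which depend only on $i$ modulo $2^j$. Each of the $2^j$ residues therefore allows at most one value of $(\chi_0,\ldots,\chi_{j-1})$. The probability is at most $2^j8^{-j}=\ell^{-2}$.
\end{proof}

\subsection{Reduction to a thin set of group elements}
The bound of Lemma \ref{lemrandom} is not summable over $G$. The next lemma shows that we need only sum it over those $k$ whose shadow contains $\xi$, and by Lemma \ref{lemshadows}(b) these grow at most linearly.

\begin{lemma}\label{lemreduction}
There is $A\ge1$ with the following property. Suppose that $D(g\xi,\eta)\le\tau r_g$, where $\xi\in\del X$, $\eta\in J(\gamma)$, $g\in G$, and $0<\tau\le1/(2\kappa)$. Then there is $k\in G$ such that $\xi\in S_A(k)$ and $J^*(\gamma)$ meets $B(k^{-1}\xi,A\tau r_k)$.
\end{lemma}
\begin{proof}
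Write $\eta=\pi(\alpha)$ and $\lambda=D(go,\eta)\in[r_g,1]$. Let $w$ be the shortest prefix of $\alpha$ with $r_w\le\lambda$. Then $r_w\asymp\lambda$, and
\[
D(go,g\xi)\asymp D(wo,\eta)\asymp D(wo,go)\asymp D(wo,g\xi)\asymp\lambda.
\]
For the first quantity this is \eqref{isosceles}. The other three are at least $r_w$ by \eqref{exact}, and they are $\lesssim\lambda$ by \eqref{ultra} because $\eta\in S_C(w)$.

Put $k=g^{-1}w$. By \eqref{exact}, $r_k\asymp r_g/\lambda$. Applying \eqref{distortion} to $g^{-1}$ and to $w^{-1}$ gives
\begin{align*}
D(ko,\xi)&=D\big(g^{-1}(wo),g^{-1}(g\xi)\big)\asymp r_g\lambda/\lambda^2\asymp r_k,\\
D(k^{-1}\xi,w^{-1}\eta)&=D\big(w^{-1}(g\xi),w^{-1}\eta\big)\lesssim r_w\tau r_g/\lambda^2\asymp\tau r_k.
\end{align*}
Since $w^{-1}\eta\in J^*(\gamma)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBA}]
Fix $\xi\in\del X$, and let $\tau>0$ be small. If $J(\gamma)\not\subset\BA_\xi$, then the hypothesis of Lemma \ref{lemreduction} holds for some $\eta$ and $g$. By that lemma, Lemma \ref{lemrandom}, and Lemma \ref{lemshadows}(b), the probability of this is
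\[
\lesssim\sum_{k:\ \xi\in S_A(k)}\frac1{(|k|+\log(1/\tau))^2}\lesssim\sum_{n\ge0}\frac1{(n+\log(1/\tau))^2},
\]
with constants independent of $\tau$. Letting $\tau\to0$, we see that $J(\gamma)\subset\BA_\xi$ almost surely. Hence almost surely $J(\gamma)\subset\Lur\cap\bigcap_j\BA_{\xi_j}$, and Lemma \ref{lemregular} provides the regular set. Letting $s\to\delta$ gives the dimensions, whether or not $\delta$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thmJB} (The Jarn\'ik--Besicovitch formula)}\label{secJB}

\JarnikTheorem*

We shall prove that for $0<s<\delta$,
\begin{align}
s+cP_\xi(s)>\delta\quad&\Longrightarrow\quad\HH(W_{c,\xi})=0,\label{JBupper}\\
s+cP_\xi(s)<\delta\quad&\Longrightarrow\quad\HH(W_{c,\xi})>0.\label{JBlower}
\end{align}
This suffices. Indeed, $P_\xi(s)\ge s$ because $\HH(B(\xi,R))\le(2R)^s$. Also $P_\xi$ is nondecreasing, because the content of a set of diameter at most $1$ is nonincreasing in $s$. So there is $Q\in[0,\delta/(1+c)]$ such that $s+cP_\xi(s)$ is less than $\delta$ for $s<Q$ and greater than $\delta$ for $s>Q$. The supremum and infimum in the first formula equal $Q$, and so does $\HD(W_{c,\xi})$ by \eqref{JBupper} and \eqref{JBlower}. The other assertions follow from $\Liou_\xi\subset W_{c,\xi}$ and $\VWA_\xi=\bigcup_nW_{1/n,\xi}$.

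\subsection{The upper bound}
Assume that $s+cP_\xi(s)>\delta$. Choose $c'\in(0,c)$ and a real number $P$ with $s+c'P>\delta$, such that either $P=s$ or $s<P<P_\xi(s)$. In both cases, for each fixed $A$ we have $\HH(B(\xi,R)\cap L_A)\lesssim R^P$ for small $R$.

Fix $A$ and let $E_g=B(g\xi,r_g^{1+c'})\cap L_A$. For all but finitely many $g$, Lemmas \ref{lemsmall} and \ref{lemshadows}(c) give
\[
g^{-1}E_g\subset B(\xi,R_g)\cap L_{CA},\qquad\text{where }R_g=Cr_g^{1+c'}/g'(\xi)\lesssim r_g^{c'}.
\]
Using Lemma \ref{lemsmall} again, and then $g'(\xi)\gtrsim r_g$ and $P\ge s$, we get for large $|g|$
\[
\HH(E_g)\lesssim g'(\xi)^sR_g^P\asymp g'(\xi)^{s-P}r_g^{(1+c')P}\lesssim r_g^{s+c'P}.
\]
This is summable over $G$. Each point of $W_{c,\xi}\cap L_A$ lies in infinitely many $E_g$, so this set has content zero. Taking the union over $A\in\N$ proves \eqref{JBupper}.

\subsection{The lower bound}\label{secgeq}
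We use the $5r$-covering lemma \cite[Theorem 1.2]{Heinonen}: in any metric space, a family of balls with positive, bounded radii has a pairwise disjoint subfamily whose fivefold dilates cover all the balls of the family.

Assume that $s+cP_\xi(s)<\delta$. Choose $P>P_\xi(s)$ and $t$ with $s+cP<t<\delta$. By the definition of $P_\xi$, we can fix $A$ such that
\begin{equation}\label{goodradius}
\HH(B(\xi,R)\cap L_A)\ge R^P
\end{equation}
for arbitrarily small values of $R$. Apply Proposition \ref{propalphabet} with this $t$, and use Lemma \ref{lemreturn} to fix $e\in G$ with $e\xi\in B(p,\rho/2)$.

Let $(U_i)$ be a countable family of subsets of $\del X$, and let $d_i\ge\diam U_i$ be positive numbers with $\sum_id_i^s\le\eps^s$. We will find a point of $W_{c,\xi}$ outside $\bigcup_iU_i$, which shows that $\HH(W_{c,\xi})\ge\eps^s$. For $E\subset\del X$ put
\[
\nu(E)=\sum_{i:\ U_i\cap E\ne\emptyset}d_i^s\le1.
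\]
Call $g\in T$ \emph{light} if $\nu(gZ)\le(\eps r_g)^s$. The identity is light.

\begin{claim}\label{claimlight}
For every light $g$ there are $h\in T$ and a light $k$ such that $r_k\le r_h\le r_g/2$ and
\[
kZ\subset gZ\cap B(he\xi,Cr_h^{1+c}).
\]
\end{claim}
\begin{proof}
Let $R$ satisfy \eqref{goodradius} and be small enough that $R^{1/c}\le r_g/2$ and $eB(\xi,2R)\subset Z$. One more smallness condition, depending on $g$, appears at the end. All constants below are independent of $g$ and $R$.

\emph{Choice of $h$.} As $g$ is light, each $U_i$ meeting $gZ$ has $d_i\le\eps r_g$. By Proposition \ref{propalphabet}(b), it meets at most one of the cells $gaZ$ with $a\in F$. So for some $a\in F$,
\[
\nu(gaZ)\le\nu(gZ)/m\le(r_{ga}/r_g)^t\,\nu(gZ).
\]
Since $t>s$, the element $ga$ is light as well. Repeat this step until we first reach an element $h$ with $r_h\le R^{1/c}$. Then
\begin{equation}\label{descent}
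hZ\subset gZ,\qquad r_h^c\asymp R,\qquad\nu(hZ)\le(r_h/r_g)^t.
\end{equation}

\emph{Choice of $k$.} Let $O=heB(\xi,2R)$ and $Y=he\big(B(\xi,R)\cap L_A\big)$. By Lemma \ref{lemcells}(a), the map $he$ multiplies distances in $B(\xi,2R)$ by a factor $\asymp r_h$. Hence
\begin{equation}\label{content}
O\subset hZ\cap B(he\xi,Cr_h^{1+c}),\qquad\HH(Y)\gtrsim r_h^sR^P\asymp r_h^{s+cP}.
\end{equation}
Each $y\in Y$ is an interior point of $O$. By Lemma \ref{lemshadows}(c), it lies in shadows $S_{CA}(f)$ with $r_f$ arbitrarily small. Taking $k_y=\hat f$ for such an $f$, we obtain $k_y\in T$ with
\[
r_{k_y}\le r_h,\qquad k_yZ\subset B(y,C_2r_{k_y})\subset O,
\]
where $C_2$ is a constant. It remains to show that some $k_y$ is light.

Suppose that none is, and put $q_y=\nu(k_yZ)^{1/s}$. Then $\eps r_{k_y}<q_y\le1$. Every $U_i$ which meets $k_yZ$ has $d_i\le q_y$, so it is contained in $B(y,C_3q_y)$, where $C_3=C_2/\eps+1$. The covering lemma gives $Y'\subset Y$ such that these balls are disjoint for $y\in Y'$ and their fivefold dilates cover $Y$. No $U_i$ meets $k_yZ$ for two different $y\in Y'$. Thus $Y'$ is countable, and
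\[
\HH(Y)\lesssim\sum_{y\in Y'}q_y^s=\sum_{y\in Y'}\nu(k_yZ)\le\nu(hZ).
\]
With \eqref{descent} and \eqref{content}, this gives $r_g^t\lesssim r_h^{t-s-cP}$. The last exponent is positive, so this is false when $R$ is small enough.
\end{proof}

Start from $g_0=\id$ and apply the claim repeatedly, writing $h_n$ and $g_{n+1}$ for the elements $h$ and $k$ obtained from $g_n$. The cells $g_nZ$ shrink to a point $\eta$. It belongs to $\Lr$, since it lies in every $S_C(g_n)$. We have $D(h_ne\xi,\eta)\lesssim r_{h_ne}^{1+c}$ and $r_{h_ne}\to0$, so $\eta\in W_{c,\xi}$. Finally, $\nu(\{\eta\})\le(\eps r_{g_n})^s\to0$, so $\eta$ lies in no $U_i$. This proves \eqref{JBlower}, and with it Theorem \ref{thmJB}.\qed

\section{Proof of Theorem \ref{thmK} (The Khinchin dichotomy)}

\KhinchinTheorem*

Put $B_{g,K}=B(g\xi,\Phi(K/r_g))$ and $\Omega_K=\bigcup_{g\in G}B_{g,K}$. The hypothesis on $\Phi$ says that
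\begin{equation}\label{absorb}
C\,\Phi(Ct)\le\Phi(t)\qquad(C\ge1,\ t>0),
\end{equation}
so a constant factor in front of $\Phi$ can be absorbed by increasing $K$. The sets $\Omega_K$ decrease with $K$, and
\[
\mu(\WA_{\Phi,\xi})=\lim_{K\to\infty}\mu(\Omega_K).
\]

\subsection{The convergence case}
For large $K$ we have $\Phi(K/r_g)\le\Phi(1)r_g/K\le r_g/(2\kappa)$ for all $g$. Lemma \ref{lemsmall} and quasiconformality then give
\begin{equation}\label{ballmeasure}
\mu(B_{g,K})\lesssim g'(\xi)^\delta\,\Delta\big(C\Phi(K/r_g)/g'(\xi)\big).
\end{equation}
Under the hypothesis of (iiA), \eqref{absorb} shows that $\sum_g\mu(B_{g,K})<\infty$ for large $K$. As $K\to\infty$, each term decreases to $\mu(\{g\xi\})=0$. So $\mu(\Omega_K)\to0$ by dominated convergence.

For (iiB), note that $\Phi$ is decreasing. Hence $\Omega_K$ is already the union of those $B_{g,K}$ for which $|g|$ is minimal in the coset $gG_\xi$. Given such a $g$, choose $h\in G_\xi$ with $(gh)^{-1}o\in S$, where $S$ is the set in the definition of a bounded parabolic point. By \eqref{derivative},
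\[
r_g\lesssim g'(\xi)\asymp(gh)'(\xi)\asymp r_{gh}\le r_g.
\]
For these $g$ we may thus replace $g'(\xi)$ by $r_g$ in \eqref{ballmeasure}, and conclude as before.

\subsection{The divergence case}
Each $h\in G$ is Lipschitz and changes $r_g$ by a bounded factor. So by \eqref{absorb} there is $C_h$ with $h\Omega_{C_hK}\subset\Omega_K$ for all $K$, and $\WA_{\Phi,\xi}$ is $G$-invariant. Suppose that $\Sigma_1(K)=\infty$ for all $K$ but $\mu(\WA_{\Phi,\xi})\ne1$. By ergodicity, $\mu(\Omega_K)\to0$.

Apply Lemma \ref{lemcells}, now with $p=\xi$. Fix $A,C_0\ge1$ such that for all $g\in G$ and $x\in Z$,
\[
\hat gZ\subset S_A(g),\qquad D(\hat gx,\hat g\xi)\le C_0r_gD(x,\xi),\qquad r_g\le C_0r_{\hat g}.
\]
Let $K_0$ be large. No constant below depends on it. Put $\Omega=\Omega_{K_0}$, $K=2C_0^2K_0$, and
\[
\psi(g)=\Phi(K/r_g)/r_g,\qquad M(g)=r_g^\delta\Delta(\psi(g)),
\]
so that $\Sigma_1(K)=\sum_gM(g)$. The quantity $\psi(g)$ is nonincreasing in $|g|$, and $\psi(g)\le\Phi(K)\le\rho$ if $K_0$ is large. In particular $\mu(Z)=\Delta(\rho)>0$, because the series diverges. Consider the sets
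\[
Y_g=\hat gB(\xi,\psi(g))\ \subset\ Z_g=\hat gZ.
\]
Quasiconformality and Lemma \ref{lemcells}(a) give
\begin{equation}\label{masses}
\mu(Y_g)\asymp M(g),\qquad\mu(Z_g)\asymp r_g^\delta.
\end{equation}
With $R_g=C_0\Phi(K/r_g)$, \eqref{absorb} gives $2R_g\le\Phi(K_0/r_{\hat g})$. Hence
\begin{equation}\label{margin}
Y_g\subset B(\hat g\xi,R_g),\qquad B(\hat g\xi,2R_g)\subset\Omega.
\end{equation}

Fix $N$, and let $\Sigma=\sum_{|g|\le N}M(g)$, a finite sum. Split its index set into
\[
I=\{g:|g|\le N,\ Z_g\subset\Omega\},\qquad I'=\{g:|g|\le N,\ Z_g\not\subset\Omega\}.
\]
In each part we make a \emph{greedy selection}. Given nonempty sets indexed by that part, go through them in order of increasing $|g|$, and keep a set if it is disjoint from those already kept. Then the set indexed by any $h$ meets a kept set indexed by some $g$ with $|g|\le|h|$.

\begin{claim}\label{claiminside}
If $K_0$ is large enough, then $\sum_{h\in I}M(h)\le\Sigma/2$ for every $N$.
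\end{claim}
\begin{proof}
Select greedily from the cells $(Z_g)_{g\in I}$, and let $I_0$ index those kept. They are disjoint subsets of $\Omega$, so $\sum_{g\in I_0}r_g^\delta\lesssim\mu(\Omega)$ by \eqref{masses}. As $\delta>0$, taking $K_0$ large ensures that $(\kappa A)^2r_g\le1$ for all $g\in I_0$.

Given $h\in I$, choose $g\in I_0$ with $|g|\le|h|$ and $Z_g\cap Z_h\ne\emptyset$, and write $h=gk$. By Lemma \ref{lemshadows}(a),
\[
r_h\le(\kappa A)^2r_gr_k\le r_k.
\]
Thus $|k|\le|h|\le N$ and $\psi(h)\le\psi(k)$, and so $M(h)\lesssim r_g^\delta M(k)$. The pair $(g,k)$ determines $h$. Therefore
\[
\sum_{h\in I}M(h)\lesssim\sum_{g\in I_0}r_g^\delta\sum_{|k|\le N}M(k)\lesssim\mu(\Omega)\,\Sigma,
\]
and $\mu(\Omega)\to0$ as $K_0\to\infty$.
\end{proof}

\begin{claim}\label{claimoutside}
We have $\sum_{h\in I'}M(h)\lesssim1$, uniformly in $N$.
\end{claim}
\begin{proof}
Select greedily from the sets $(Y_g)_{g\in I'}$, and let $I'_0$ index those kept. By \eqref{masses}, $\sum_{g\in I'_0}M(g)\lesssim1$.

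Fix $g\in I'_0$, and consider any $h\in I'$ with $|h|\ge|g|$ and $Y_h\cap Y_g\ne\emptyset$. By \eqref{margin}, the cell $Z_h$ meets $B(\hat g\xi,R_g)$ but is not contained in $B(\hat g\xi,2R_g)$. So
\[
D(\hat g\xi,Z_h)\le R_g\le\diam Z_h\lesssim r_h,
\]
and hence $\hat g\xi\in S_C(h)$. By Lemma \ref{lemshadows}(b), the sum of $r_h^\delta$ over all such $h$ is bounded by a geometric series, and is $\lesssim r_g^\delta$. Since $\psi(h)\le\psi(g)$, the sum of $M(h)$ over these $h$ is $\lesssim M(g)$. Summing over $g\in I'_0$ proves the claim.
\end{proof}

Fix $K_0$ as in Claim \ref{claiminside}. The two claims give $\Sigma\le\Sigma/2+C$, so $\Sigma\le2C$ for every $N$. Thus $\Sigma_1(K)<\infty$. This contradiction proves (i).\qed

\end{document}
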